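\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\title[On invariant random subalgebras]{On invariant random subalgebras when the ISR property fails}
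\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the invariant random von Neumann subalgebras of $L(\Z^d\rtimes\Gamma)$ for every strongly irreducible group $\Gamma\leq GL_d(\Z)$ which is not virtually cyclic. Almost surely, such a subalgebra comes either from a subgroup or from the quotient of a torus by a finite affine group. The case of Dirac measures and $\Gamma=SL_2(\Z)$ is a theorem of Jiang-Liu. For subalgebras of $L(\Z^d)$ we treat every $\Gamma\leq GL_d(\Z)$, and show that this description holds if and only if there are no rank one factors.
\end{abstract}

\maketitle

\section{Introduction}

A countable group $G$ acts by conjugation on the Polish space $SA(G)$ of unital von Neumann subalgebras of $L(G)$. The fixed points of this action, the $G$-invariant subalgebras, have been studied intensively \cite{ab,kp,aj,cds,jz,dj}. When all of them come from normal subgroups, $G$ is said to have the invariant subalgebras rigidity (ISR) property \cite{aj}. More generally, a $G$-invariant Borel probability measure on $SA(G)$ is called an \emph{invariant random subalgebra} (IRA), a notion due to Amrutam-Hartman-Oppelmayer \cite{aho}. Every invariant random subgroup gives an IRA through the map $H\mapsto L(H)$. Amrutam-Glasner-Hartman-Jiang \cite{aghj} found classes of groups with no other IRAs, while Fima-Oppelmayer-Tao \cite{fot} constructed exotic non-atomic ones.

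Explicit classifications are scarce when the ISR property fails. Jiang-Liu \cite{jl} proved that for $G=\Z^2\rtimes SL_2(\Z)$, the only $G$-invariant subalgebras not coming from subgroups are the algebras $A_n$ of even elements of $L(n\Z^2)$. Jiang-Li \cite{jli} treated $\Z^d\rtimes SL_d(\Z)$, and other semidirect products were handled in \cite{adjs,jx}. These results describe the Dirac IRAs. In this paper we extend the theorem of Jiang-Liu in two directions at once. We replace Dirac measures by arbitrary IRAs, and $SL_2(\Z)$ by a class of groups which is optimal among completely reducible ones.

Let $\Lambda\leq\Z^d$ be a subgroup. An automorphism of $L(\Lambda)$ is \emph{affine} if it has the form $u_a\mapsto\chi(a)u_{ca}$, where $\chi\in\widehat\Lambda$ and $c\in\Aut(\Lambda)$. We call $c$ its \emph{linear part}. A subalgebra of $L(\Z^d)$ is \emph{affine} if it is the fixed point algebra $L(\Lambda)^F$ of a finite group $F$ of affine automorphisms of some $L(\Lambda)$. The basic example is
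\[A_{\Lambda,\chi}=\{u_a+\chi(a)u_{-a}:a\in\Lambda\}''.\]

Let $\Gamma\leq GL_d(\Z)$. A subspace $U\subseteq\Q^d$ is \emph{virtually invariant} if its stabilizer $\Gamma_U$ has finite index in $\Gamma$. We consider two conditions, in which finite groups count as virtually cyclic.
\begin{itemize}
\item[(R)] For every non-zero virtually invariant $U$, the image of $\Gamma_U$ in $GL(U)$ is not virtually cyclic. In other words, there are no rank one factors.
\item[(I)] For every non-zero virtually invariant $U$, the map $\Gamma_U\to GL(U)$ is injective.
\end{itemize}
Suppose $\Gamma$ is strongly irreducible, i.e., $0$ and $\Q^d$ are the only virtually invariant subspaces. Then (I) is automatic, and (R) just says that $\Gamma$ is not virtually cyclic.

\begin{thm}\label{thm:main}
Let $\Gamma\leq GL_d(\Z)$ satisfy \textup{(R)} and \textup{(I)}, and let $G=\Z^d\rtimes\Gamma$. Then for every IRA $\nu$ of $L(G)$ and $\nu$-almost every $P$, either $P=L(H)$ for some subgroup $H\leq G$, or $P$ is an affine subalgebra of $L(\Z^d)$.

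Conversely, if this conclusion holds for some $\Gamma\leq GL_d(\Z)$, then $\Gamma$ satisfies \textup{(R)}. If moreover $\Q^d$ is a completely reducible $\Gamma$-module, then $\Gamma$ satisfies \textup{(I)}.
\end{thm}

The theorem covers thin groups, groups without unipotent elements, and abelian groups such as the unit group of a totally real cubic field. For $d=2$, its conclusion holds exactly when $\Gamma$ is non-amenable. The main step is the following result, which applies to all subgroups of $GL_d(\Z)$.

\begin{thm}\label{thm:abelian}
For any $\Gamma\leq GL_d(\Z)$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ satisfies \textup{(R)}.
\item Every $\Gamma$-invariant probability measure on $SA(\Z^d)$ is concentrated on affine subalgebras.
\item Every $\Gamma$-invariant von Neumann subalgebra of $L(\Z^d)$ is affine.
\end{enumerate}
If \textup{(R)} fails, then there are continuum many non-affine $\Gamma$-invariant subalgebras.
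\end{thm}

Statement (3) describes the measurable factors of $\Gamma\curvearrowright\T^d$. For $GL_2(\Z)$ and $SL_2(\Z)$ it goes back to Park \cite{park} and Witte \cite{wit}. For abelian $\Gamma$, the implication (1)$\Rightarrow$(3) is due to Einsiedler-Lindenstrauss \cite{el}, who extended work of Katok-Katok-Schmidt \cite{kks}.

For Zariski dense groups, Theorem \ref{thm:main} becomes the following list. As far as we know, it is new already for $SL_2(\Z)$.

\begin{cor}\label{cor:list}
Let $d\geq2$, let $\Gamma\leq SL_d(\Z)$ be Zariski dense in $SL_d$, and let $G=\Z^d\rtimes\Gamma$. The ergodic IRAs of $L(G)$ are exactly the laws of the following algebras, where $\Lambda$ has finite index in $\Z^d$:
\begin{enumerate}
\item $L(H)$, where $H$ is an ergodic invariant random subgroup of $G$;
\item $A_{\Lambda,\chi}$, where $(\Lambda,\chi)$ is uniform on the finite $\Gamma$-orbit of a pair with $\chi$ of finite order;
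\item $A_{\Lambda,\chi}$, where $\Lambda$ is uniform on a $\Gamma$-orbit and $\chi$ is Haar distributed in $\widehat\Lambda$.
\end{enumerate}
\end{cor}

The IRAs in (3) are non-atomic and do not come from subgroups. For $\Gamma=SL_d(\Z)$, the Dirac measures in (2) correspond to $\Lambda=n\Z^d$ and $\chi=1$, which recovers the classifications in \cite{jl,jli}. We also obtain a random version of \cite[Corollary 1.2]{jl}.

\begin{cor}\label{cor:haagerup}
Let $\nu$ be an IRA of $L(\Z^2\rtimes SL_2(\Z))$. Then $\nu$-almost every $P$ which has the Haagerup property is contained in $L(\Z^2\rtimes\{\pm I_2\})$.
\end{cor}

We now outline the proofs. As in \cite{kks,el}, we study a subalgebra of $L(\Z^d)$ through the relatively independent joining over it. However, Theorems \ref{thm:main} and \ref{thm:abelian} use no classification of invariant measures. Instead, we show by additive combinatorics that the large Fourier coefficients of a joining lie on finitely many affine graphs (Proposition \ref{prop:key}). Applying the Balog-Szemer\'edi-Gowers theorem to large Fourier coefficients is in the spirit of \cite{bflm}. Our use of convolution powers and of separated digits is inspired by \cite{lmp} and \cite{host}. To pass from $L(\Z^d)$ to $L(G)$, we use Poincar\'e recurrence as a substitute for invariance. We combine it with the centralizer argument of \cite{aj} and with a two-variable version of the character method of \cite{jz,dj}.

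Section \ref{sec:pre} contains the preliminaries. Theorem \ref{thm:abelian} is proved in Section \ref{sec:abelian}, and Theorem \ref{thm:main} and its corollaries in Section \ref{sec:main}. Section \ref{sec:rem} shows what can happen without (I) and lists some questions.

\section{Preliminaries}\label{sec:pre}

Throughout, $V=\Z^d$ and $Z=V\oplus V$, and $\Gamma$ acts diagonally on $Z$. We write $\tau$ for the canonical trace, $\langle x,y\rangle=\tau(y^*x)$, and $E_P$ for the trace preserving conditional expectation onto $P$. The space $SA(G)$ carries the Effros-Mar\'echal topology, in which $P_j\to P$ if and only if $\|E_{P_j}(x)-E_P(x)\|_2\to0$ for all $x\in L(G)$; see \cite{hw,aho}. We identify $L(V)$ with $L^\infty(\T^d)$, so that the $u_a$ are the characters of $\T^d$, and we put $\hat f(a)=\langle f,u_a\rangle$.

For $B\in SA(V)$, let $\Lambda_B\leq V$ be generated by the sets $\supp\hat f$, $f\in B$. Let $F_B$ be the group of affine automorphisms of $L(\Lambda_B)$ fixing $B$ pointwise, and let $\bar F_B$ be the group of their linear parts. Thus $(c,\chi)$ defines an element of $F_B$ if and only if
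\begin{equation}\label{eq:FB}
\hat f(ca)=\chi(a)\hat f(a)\qquad\text{for all }f\in B,\ a\in\Lambda_B.
\end{equation}
In both definitions it suffices to use the elements $f=E_B(u_v)$, $v\in V$, whose Fourier coefficients depend continuously on $B$.

\begin{lem}\label{lem:affine}
The group $F_B$ is finite, the map $F_B\to\bar F_B$ is injective, and $B$ is affine if and only if $B=L(\Lambda_B)^{F_B}$. If $B$ is random with $\Gamma$-invariant law, then almost surely some finite index subgroup of $\Gamma$ preserves $\Lambda_B$ and commutes with $\bar F_B$ on it.
\end{lem}

\begin{proof}
By \eqref{eq:FB} and square summability, each point of $\supp\hat f$ has a finite $\bar F_B$-orbit. Finitely many such points generate $\Lambda_B$, so $\bar F_B$ is finite. If $c=1$, then \eqref{eq:FB} forces $\chi=1$. If $B=L(\Lambda)^F$, then the elements of $F$ restrict to elements of $F_B$, whence $B=L(\Lambda_B)^{F_B}$. Finally, $B\mapsto(\Lambda_B,\bar F_B)$ is an equivariant Borel map into a countable set. So almost surely its value has a finite orbit, and the last assertion follows.
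\end{proof}

The next lemma is an algebraic form of a well-known vanishing trick for characters; see \cite{bekka} and \cite[Lemma 2.7]{dj}.

\begin{lem}\label{lem:zariski}
Let $k$ be a positive definite function on a subgroup of $GL_m(\C)$, with values in $[0,1]$ and $k(1)=1$. Let $\eps>0$, let $D\subseteq\{k\geq\eps\}$ have irreducible Zariski closure, and let $\cL$ be the group generated by $D^{-1}D$. Then $\cL\cap\{k\geq\eps'\}$ is Zariski dense in $\cL$ for some $\eps'>0$.
\end{lem}

\begin{proof}
Put $D_0=D$, $\eps_0=\eps$, $\eps_{i+1}=\eps_i^2/2$ and $D_{i+1}=D_i^{-1}D_i\cap\{k\geq\eps_{i+1}\}$. Let $C_i$ be the Zariski closure of $D_i$, and suppose that $C_i$ is irreducible. We claim that $C_i^{-1}C_i\subseteq C_{i+1}$. If not, the condition $q^{-1}q'\in C_{i+1}$ defines a proper closed subset of $C_i\times C_i$. By irreducibility, for every $n$ there are then $q_1,\dots,q_n\in D_i$ with $q_a^{-1}q_b\notin C_{i+1}$ for all $a\neq b$. Positive definiteness gives
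\[n^2\eps_i^2\leq\Big(\sum_ak(q_a)\Big)^2\leq\sum_{a,b}k(q_a^{-1}q_b)\leq n+n^2\eps_i^2/2,\]
which fails for large $n$. Hence $C_{i+1}$ is the closure of $C_i^{-1}C_i$, and it is irreducible. The chain $C_1\subseteq C_2\subseteq\cdots$ therefore stabilizes at a group, which contains $\cL$. Since $D_i\subseteq\cL$ for $i\geq1$, we are done.
\end{proof}

We write $rA=A+\dots+A$ for the $r$-fold sumset. The \emph{density} of a subset of a finite set is its relative cardinality. We need the following two results \cite[Theorem 2.29 and Corollary 6.29]{tv}.

\begin{prop}\label{prop:additive}
Let $X,X',A,A'$ denote finite non-empty subsets of an abelian group.
\begin{enumerate}
\item \textup{(Balog-Szemer\'edi-Gowers)} Let $0<\alpha\leq1/2$. Suppose $\cG\subseteq X\times X'$ has density at least $\alpha$ and $|\{x+x':(x,x')\in\cG\}|\leq K\sqrt{|X||X'|}$. Then there are $A\subseteq X$ and $A'\subseteq X'$ of density at least $\alpha^C$ with $|A+A'|\leq\alpha^{-C}K^3\sqrt{|X||X'|}$, where $C$ is an absolute constant.
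\item \textup{(Pl\"unnecke-Ruzsa)} If $|A+A'|\leq K|A'|$, then $|rA-r'A|\leq K^{r+r'}|A'|$ for all $r,r'\geq1$.
\end{enumerate}
\end{prop}

Finally, the finite unions of affine subspaces of $\Q^{2d}$ are the closed sets of a Noetherian topology. The \emph{components} of a set $\Sigma\subseteq Z$ are the irreducible components of its closure. They are finitely many affine subspaces, so they have finite $\Gamma$-orbits if $\Sigma$ is $\Gamma$-invariant. If $W$ is a component, then $\Sigma\cap W$ is not covered by finitely many proper affine subspaces of $W$. Hence it contains a sequence in \emph{general position}, meaning that any $\dim W+1$ of its terms affinely span $W$. We write $W_0=W-W$.

\section{Proof of Theorem \ref{thm:abelian}}\label{sec:abelian}

The core of the proof is the following statement.

\begin{prop}\label{prop:key}
Assume \textup{(R)}. Let $k:Z\to[0,1]$ be positive definite and $\Gamma$-invariant, and suppose that
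\begin{equation}\label{eq:row}
\sum_{b\in V}k(a,b)\leq1\qquad\text{for all }a\in V.
\end{equation}
If $\eps>0$ and $W$ is a component of $\{k\geq\eps\}$, then $W_0\cap(0\oplus\Q^d)=0$.
\end{prop}

We prepare three lemmas. The first produces a set $A$ whose iterated sumsets contain few elements of $0\oplus V$. The other two will show that these sumsets contain many such elements if the proposition fails. It is essential that the constant $C_0$ below does not depend on $J$.

\begin{lem}\label{lem:absorb}
There is an absolute constant $C_0\geq1$ with the following property. Let $k:Z\to[0,1]$ satisfy \eqref{eq:row}, let $\rho$ be a finitely supported probability measure on $Z$, and put $\rho_j=\rho^{*2^j}$. Let $J\geq1$, $0<\theta\leq1/2$ and $\Theta=\theta^{-2^J}$. Suppose that
\[\sum_xk(x)\rho_J(x)\geq1/\Theta,\qquad|\supp\rho_J|\leq R,\qquad\log_2(20R\Theta)\leq1/\theta.\]
Then there are $0\leq j<J$ and a finite set $A\subseteq Z$ such that $\rho_j(A)\geq\theta^{C_02^j}$ and
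\[|(rA-rA)\cap(0\oplus V)|\leq(R^{1/J}\Theta)^{C_0r}\qquad\text{for all }r\geq1.\]
\end{lem}

\begin{proof}
Put $K=R^{1/J}\Theta$. All implied constants are absolute. Let $x_1,\dots,x_{2^J}$ be independent with law $\rho$ under $\PP$, and put $s_j=x_1+\dots+x_{2^j}$. Let $\widetilde\PP$ be the probability measure proportional to $k(s_J)\PP$. It is invariant under permutations of the $x_i$, and $\widetilde\PP\leq\Theta\PP$.

\textbf{Step 1}: choice of $j$. Put $\xi_j=\log(\rho_j(s_j)/\rho_{j+1}(s_{j+1}))$. By Jensen's inequality,
\[\sum_{j<J}\widetilde\EE\xi_j\leq\log\widetilde\EE\big[1/\rho_J(s_J)\big]\leq\log(R\Theta).\]
Fix $j<J$ with $\widetilde\EE\xi_j\leq\log K$. We have $\EE e^{-\xi_j}\leq\sum_{x,x'}\rho_j(x')\rho_{j+1}(x+x')=1$. Hence the negative part of $\xi_j$ satisfies $\widetilde\EE\xi_j^-\leq\log\widetilde\EE(1+e^{-\xi_j})\leq\log(1+\Theta)$, and so $\widetilde\EE\xi_j^+\leq3\log K$.

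\textbf{Step 2}: a set of good pairs. The function $k_j(x)=\EE\,k(x+s_J-s_j)$ is an average of translates of $k$, so it satisfies \eqref{eq:row}. Let $\cG_0$ be the set of pairs $(x,x')\in Z\times Z$ such that
\begin{gather*}
\rho_{j+1}(x+x')\geq K^{-30}\max(\rho_j(x),\rho_j(x')),\\
\min(\rho_j(x),\rho_j(x'))\geq\frac1{10R\Theta},\qquad k_j(x)\geq\frac1{10\Theta}.
\end{gather*}
These are five inequalities, and for $(x,x')=(s_j,s_{j+1}-s_j)$ each fails with $\widetilde\PP$-probability at most $1/10$. For the first two, use Markov's inequality and symmetry. For the next two, use $|\supp\rho_j|\leq R$. For the last one, note that the law of $s_j$ under $\widetilde\PP$ is at most $\Theta k_j\rho_j$. Thus $(s_j,s_{j+1}-s_j)\in\cG_0$ with $\widetilde\PP$-probability at least $1/2$.

The relative entropy of $\widetilde\PP$ with respect to the product measure $\PP$ is at most $2^J\log(1/\theta)$. By superadditivity and symmetry, the relative entropy of the first $2^{j+1}$ coordinates is at most $2^{j+1}\log(1/\theta)$. By the data processing inequality, it is at least $\frac12\log(1/p)-\log2$, where $p=(\rho_j\otimes\rho_j)(\cG_0)$. Therefore $p\geq\frac14\theta^{2^{j+2}}$.

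\textbf{Step 3}: small doubling. On $\cG_0$, the values $\rho_j(x)$ and $\rho_j(x')$ lie in at most $1/\theta$ dyadic intervals. So there are $t,t'>0$ and a set $\cG\subseteq\cG_0$ of measure at least $\alpha:=\theta^{2^{j+3}}$ on which $\rho_j(x)\in(t/2,t]$ and $\rho_j(x')\in(t'/2,t']$. Note that $1/\alpha\leq K^4$. Let $X,X'$ be the projections of $\cG$, and let $\Sigma=\{x+x':(x,x')\in\cG\}$. Then $|X|\leq2/t$, $|X'|\leq2/t'$ and
\[|\cG|\geq\frac{\alpha}{tt'}\geq\frac\alpha4|X||X'|.\]
In particular $|X|\geq\alpha/(2t)$ and $|X'|\geq\alpha/(2t')$, so that
\[|\Sigma|\leq\frac{2K^{30}}{\max(t,t')}\leq\frac{4K^{30}}{\alpha}\min(|X|,|X'|).\]
Also $|\cG|\leq|\Sigma|\min(|X|,|X'|)$, which gives $\max(|X|,|X'|)\leq4|\Sigma|/\alpha$. Hence $|X|$, $|X'|$ and $|\Sigma|$ agree up to factors $K^{O(1)}$.

By Proposition \ref{prop:additive}, there is $A\subseteq X$ of density at least $(\alpha/4)^C$ with $|(r+1)A-rA|\leq K^{O(r)}|A|$ for all $r\geq1$. We get $\rho_j(A)\geq|A|t/2\geq(\alpha/4)^{C+1}\geq\theta^{O(2^j)}$. Since $k_j\geq1/(10\Theta)$ on $A$, \eqref{eq:row} shows that the elements of $A$ have at least $|A|/(10\Theta)$ distinct first coordinates. Therefore
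\[|(rA-rA)\cap(0\oplus V)|\cdot\frac{|A|}{10\Theta}\leq|(r+1)A-rA|\leq K^{O(r)}|A|.\qedhere\]
\end{proof}

Call $(t_1,\dots,t_M)\in\Z^M$ \emph{$T$-admissible} if $|t_i|\leq T$ for all $i$ and at least $M/4$ of the $t_i$ are non-zero.

\begin{lem}\label{lem:count}
Let $W\subseteq\Q^{2d}$ be an affine subspace, let $p_1,p_2,\ldots\in W\cap Z$ be in general position, and let $0\neq z\in W_0\cap Z$. For every $0<\vartheta<1$ there are $N,r,T$ such that the following holds with $Q=\{p_1,\dots,p_N\}$. If $M\geq1$ and $\cI\subseteq Q^M$ has density at least $\vartheta^M$, then $r\cI-r\cI$ contains $(t_1z,\dots,t_Mz)$ for some $T$-admissible $(t_i)$.
\end{lem}

\begin{proof}
Let $D=\dim W\geq1$. Fix $N$ with $\vartheta N/(2D)\geq N^{1-1/(4D)}$. Let $r$ be large, put $h=r^{D-1/4}$, and define $\sigma>0$ by $N^\sigma=h^{1/r}$.

First, a sum of $s\leq r$ subsets of $Q$, each of size $D+1$, has at least $N^{s\sigma}=h^{s/r}$ elements. This is clear if $s\leq r/\log_2h$, since then $h^{s/r}\leq2$. Otherwise one of the subsets, which is affinely independent, occurs at least $2^{-N}s$ times. The sum then has at least $(2^{-N}s)^D/D!$ elements, and this exceeds $h$ for large $r$.

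\textbf{Claim}: for non-empty $\cI_1,\dots,\cI_r\subseteq Q^M$, we have
\[|\cI_1+\dots+\cI_r|\geq\prod_{i=1}^r\big(|\cI_i|/(2D)^M\big)^\sigma.\]

We use induction on $M$, the case $M=0$ being trivial. Split each $\cI_i$ into fibers according to the first letter. Either $D+1$ of the fibers have size at least $|\cI_i|/(2N)$, or one has size at least $|\cI_i|/(2D)$. Keep only these fibers, and let $s$ be the number of indices $i$ of the first kind. The sum of the remaining sets has at least $N^{s\sigma}$ distinct first coordinates. By induction, above each of them it has at least
\[(2N)^{-s\sigma}(2D)^{-(r-s)\sigma}\prod_i\big(|\cI_i|/(2D)^{M-1}\big)^\sigma\]
elements. Multiplying the two bounds proves the claim.

It follows that $|r\cI|\geq h^{(1-1/(4D))M}\geq r^{(D-1/2)M}$. There is $C\geq1$, depending only on $Q$ and $z$, such that $rQ$ meets at most $Cr^{D-1}$ cosets of $\Z z$, and $tz\in rQ-rQ$ implies $|t|\leq T:=Cr$. So some coset of $(\Z z)^M$ contains at least $(r^{1/2}/C)^M$ elements of $r\cI$. Hence $r\cI-r\cI$ contains that many vectors $(t_iz)$ with all $|t_i|\leq T$. At most $2^M(2Cr)^{M/4}$ of them are not admissible. This is a smaller number once $r$ is large, independently of $M$.
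\end{proof}

Condition (R) enters through the third lemma, in which $\kappa$ does not depend on $\beta$.

\begin{lem}\label{lem:spread}
Assume \textup{(R)}. Every non-zero virtually invariant subspace contains a vector $0\neq z\in V$ with the following property. Given $T\geq1$ and $0<\vartheta<1$, there is $\kappa>0$ such that for every $\beta>0$ and all sufficiently large $n$, some finite non-empty set $S\subseteq\Gamma$ of matrices of norm at most $e^n$ satisfies
\[\Big|\Big\{\sum_{i=1}^Mt_i\gamma_iz:(\gamma_i)\in\cS\Big\}\Big|\geq\tfrac12\vartheta^Me^{\kappa n}\]
whenever $M\geq\beta n$, $(t_i)$ is $T$-admissible and $\cS\subseteq S^M$ has density at least $\vartheta^M$.
\end{lem}

\begin{proof}
Inside the given subspace, choose a minimal non-zero virtually invariant subspace $U$, and take any $0\neq z\in U\cap V$. Every finite index subgroup of $\Gamma_U$ acts irreducibly on $U$. Below, $\gamma_1,\dots,\gamma_M$ are independent and uniform in $S$. By the Tits alternative there are two cases.

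\textbf{Case 1}: the images of some $a,b\in\Gamma_U$ in $GL(U)$ freely generate a free group.

Choose $h_1,\dots,h_s\in\Gamma_U$ such that the $h_iz$ span $U$. Each of the $2^\ell$ positive words $f$ of length $\ell$ in $a,b$ is determined by the tuple $(fh_iz)_{i\leq s}$. So there are at least $2^{\ell/s}$ distinct vectors $fh_iz$. Taking $\ell$ proportional to $n$, we obtain a set $S$ of at least $e^{\kappa n}$ matrices of norm at most $e^n$ on which $\gamma\mapsto\gamma z$ is injective. Condition on all the $\gamma_i$ except one with $t_i\neq0$. This shows that $\sum t_i\gamma_iz$ takes each value with probability at most $e^{-\kappa n}$, which suffices.

\textbf{Case 2}: the image of $\Gamma_U$ in $GL(U)$ is virtually solvable.

Some finite index subgroup $\Gamma_1\leq\Gamma_U$ is triangularizable on $U\otimes\C$. Its commutator subgroup acts unipotently, so it has a non-zero fixed space in $U$, which must be all of $U$. By irreducibility, the image of $\Gamma_1$ spans a number field $\mathbb K$, and $U=\mathbb Kz$. This image is a group of units, and it has rank at least two by (R). By Kronecker's theorem, there are $g\in\Gamma_1$ and an embedding $\iota:\mathbb K\to\C$ with $|\iota(g)|\geq e^3$. Put
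\[C_1=2\log\|g\|\geq6,\qquad\eta=(\vartheta/4)^4,\qquad\kappa=\eta/(2C_1).\]

Discrete subgroups of $\C^*$ are virtually cyclic. So the closure of $\iota(\Gamma_1)$ contains a non-trivial one-parameter subgroup. Given $\beta$, we can therefore fix an integer $\ell>\max(1/\beta,\log(2T))$ and a finite set $\Phi\subseteq\Gamma_1$ with $|\Phi|\geq e^\ell$, such that the numbers $\iota(f)$, $f\in\Phi$, are $e^{-2\ell}$-separated and lie within distance $1/2$ of $1$. For large $n$, put $m=\lfloor n/(C_1\ell)\rfloor$ and
\[S=\{g^{\ell j}f:1\leq j\leq m,\ f\in\Phi\}.\]
These matrices are distinct and have norm at most $e^n$.

Write $\gamma_i=g^{\ell j_i}f_i$. Since $m\leq M$, the probability that $\{j_i:t_i\neq0\}$ has at most $\eta m$ elements is at most $2^m\eta^{M/4}\leq\vartheta^M/2$. Fix $(j_i)$ outside this event. Choose a set $I$ of at least $\eta m$ indices with $t_i\neq0$ and with distinct $j_i$, and fix $f_i$ for $i\notin I$. The map
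\[(f_i)_{i\in I}\mapsto\sum_{i\in I}t_i\,\iota(g)^{\ell j_i}\iota(f_i)\]
is injective. Indeed, put $\lambda=|\iota(g)|^\ell\geq e^{3\ell}$, and let $j$ be the largest $j_i$ at which two given tuples differ. This term contributes at least $\lambda^je^{-2\ell}$ to the difference of the two sums, and the others contribute at most $2T\lambda^{j-1}<\lambda^je^{-2\ell}$. Thus, outside the exceptional event, $\sum t_i\gamma_iz$ takes each value with probability at most $e^{-\ell\eta m}\leq e^{-\kappa n}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that $W_0\cap(0\oplus\Q^d)\neq0$. Identify $0\oplus\Q^d$ with $\Q^d$. Then this intersection is virtually invariant, so it contains a vector $z$ as in Lemma \ref{lem:spread}. Take $p_1,p_2,\ldots\in W\cap Z$ in general position with $k(p_i)\geq\eps$. Only these inequalities are used below, so we may assume $\eps\leq1/2$.

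We choose the constants in the following order. Lemma \ref{lem:count} with $\vartheta=\eps^{C_0+1}$ gives $Q,r,T$. Lemma \ref{lem:spread} with $T$ and $\vartheta_1=\vartheta/(2T+1)$ gives $\kappa$. Then we fix an integer $J\geq12dC_0r/\kappa$, and $\beta>0$ with
\[2^{J+1}\beta\log(\eps^{-C_0r}/\vartheta_1)\leq\kappa/4.\]
Finally, let $n$ be large, let $S$ be given by Lemma \ref{lem:spread}, and let $m_0\in[\beta n,2\beta n]$ be an even integer.

Let $\gamma_i\in S$ and $q_i\in Q$ be independent and uniform, and let $\rho$ be the law of $\sum_{i=1}^{m_0}(-1)^i\gamma_iq_i$. By Bochner's theorem, $k(p)=\int\zeta(p)\,d\lambda(\zeta)$ for a positive measure $\lambda$ on $\widehat Z$ of mass at most $1$. The function $\varphi(\zeta)=\EE\,\zeta(\gamma_1q_1)$ has integral at least $\eps$, because $k$ is $\Gamma$-invariant. By H\"older's inequality,
\[\sum_xk(x)\rho^{*2^J}(x)=\int|\varphi|^{2^Jm_0}\,d\lambda\geq\eps^{2^Jm_0}.\]
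So for large $n$, Lemma \ref{lem:absorb} applies with $\theta=\eps^{m_0}$ and $R=e^{3dn}$. It gives $M=2^jm_0$ and a set $A$ such that $\sum_{i=1}^M(-1)^i\gamma_iq_i\in A$ with probability at least $\eps^{C_0M}\geq2\vartheta^M$.

Consequently, for a set of $(\gamma_i)\in S^M$ of density at least $\vartheta^M$, the set
\[\cI=\Big\{(q_i)\in Q^M:\sum_i(-1)^i\gamma_iq_i\in A\Big\}\]
has density at least $\vartheta^M$. For each such $(\gamma_i)$, Lemma \ref{lem:count} yields a $T$-admissible $(t_i)$ with $\sum t_i\gamma_iz\in rA-rA$, where the signs have been absorbed into the $t_i$. The same $(t_i)$ works on a set of density at least $\vartheta_1^M$. All these sums lie in $0\oplus V$. Comparing Lemmas \ref{lem:spread} and \ref{lem:absorb}, we get
\[\tfrac12\vartheta_1^Me^{\kappa n}\leq\big(e^{3dn/J}\eps^{-2^Jm_0}\big)^{C_0r}.\]
By the choice of $J$ and $\beta$, this gives $\frac12e^{\kappa n}\leq e^{\kappa n/2}$, which is false for large $n$.
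\end{proof}

Next we turn Proposition \ref{prop:key} into a statement about random measures. For $p=(a,b)\in Z$, put $e_p(x,y)=u_a(x)\overline{u_b(y)}$. For a measure $\mu$ on $\T^d\times\T^d$, put $\hat\mu(p)=\int e_p\,d\mu$. If $c$ is an isomorphism between two subgroups of $V$, let
\[Y_c=\{(s,t)\in\T^d\times\T^d:u_a(s)=u_{ca}(t)\text{ for all }a\in\dom c\}.\]
By duality, $u_a(s)=u_b(t)$ holds identically on $Y_c$ if and only if $a\in\dom c$ and $b=ca$. In particular, $Y_c$ projects onto both coordinates.

\begin{prop}\label{prop:joining}
Assume \textup{(R)}. Let $\Gamma\curvearrowright(\Omega,\nu)$ preserve a probability measure. Let $(\mu_\omega)$ be a measurable family of positive measures on $\T^d\times\T^d$, whose marginals are at most the Haar measure, such that $\hat\mu_{\gamma\omega}(\gamma p)=\hat\mu_\omega(p)$ for all $\gamma,p$. Suppose $\mu_\omega\neq0$ with positive probability. Then there is $c$ as above such that, with positive probability, some non-zero finite positive measure $\mu'\ll\mu_\omega$ is invariant under translations by $Y_c$.
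\end{prop}

\begin{proof}
The function $k(p)=\int|\hat\mu_\omega(p)|^2d\nu(\omega)$ is positive definite and $\Gamma$-invariant, and $k(0)>0$. The bound $|\int u_a(x)\overline{f(y)}\,d\mu_\omega|\leq\|f\|_2$ shows that $k$ satisfies \eqref{eq:row}. The same holds with the two coordinates exchanged.

Among the components of all the sets $\{k\geq\eps\}$, $\eps>0$, choose one of maximal dimension, say $W$. Take $p_n\in W$ in general position with $k(p_n)\geq\eps$. By Proposition \ref{prop:key}, $W_0$ meets both $\Q^d\oplus0$ and $0\oplus\Q^d$ trivially. Consider the subspace
\[W_1=\{q\in\Q^{2d}:\gamma q-q\in W_0\text{ for all $\gamma$ in some finite index subgroup of }\Gamma\}.\]
A vector of $W_1$ lying in $\Q^d\oplus0$ or in $0\oplus\Q^d$ has a finite orbit, so it vanishes by (R). Hence $W_1\cap Z$ is the graph of an isomorphism $c$ between two subgroups of $V$.

We claim that $k(p_n+q)\to0$ for every $q\in Z\setminus W_1$. Otherwise $W+q$ lies in the closure of some $\{k\geq\eps'\}$, and by maximality it is a component of that set. Then both $W$ and $W+q$ have finite orbits, which forces $q\in W_1$.

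Let $\tilde\mu=\int\delta_\omega\otimes\mu_\omega\,d\nu(\omega)$, and let $h$ be a weak$^*$ cluster point in $L^\infty(\tilde\mu)$ of the functions $h_n=\overline{\hat\mu_\omega(p_n)}\,e_{p_n}$. Since $\int h_n\,d\tilde\mu=k(p_n)\geq\eps$, we have $h\neq0$. For $q\in Z\setminus W_1$ and $\xi\in L^\infty(\Omega)$,
\[\Big|\int\xi e_qh_n\,d\tilde\mu\Big|\leq\|\xi\|_\infty\,k(p_n+q)^{1/2}\longrightarrow0.\]
So almost surely the Fourier transform of $h(\omega,\cdot)\mu_\omega$ is supported in $W_1$. This complex measure is therefore $Y_c$-invariant, and we take $\mu'$ to be its total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
(1)$\Rightarrow$(2). For $B\in SA(V)$, let $\mu_B$ be the relatively independent joining over $B$, defined by $\int f(x)\overline{f'(y)}\,d\mu_B=\langle E_B(f),f'\rangle$. For $f\in L^\infty(\T^d)$ we have
\begin{equation}\label{eq:joining}
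\int|f(x)-f(y)|^2\,d\mu_B=2\|f-E_B(f)\|_2^2.
\end{equation}
Let $\cR_B$ be the set of pairs $(x,y)\in\T^d\times\T^d$ whose images in $\widehat{\Lambda_B}$ lie in the same $F_B$-orbit. By \eqref{eq:FB}, $(x,y)\in\cR_B$ if and only if there is $c\in\Aut(\Lambda_B)$ with
\begin{equation}\label{eq:RB}
\hat f(a)u_a(x)=\hat f(ca)u_{ca}(y)
\end{equation}
for all $a\in\Lambda_B$ and all $f=E_B(u_v)$, $v\in V$. This is a Borel condition on $(B,x,y)$.

\textbf{Claim}: if $B$ is random with $\Gamma$-invariant law, then $\mu_B(\cR_B)=1$ almost surely.

Suppose not, and apply Proposition \ref{prop:joining} to the restrictions of the $\mu_B$ to the complements of the $\cR_B$. We find $B$, $c$ and a non-zero $Y_c$-invariant measure $\mu'\ll\mu_B$ with $\mu'(\cR_B)=0$. By \eqref{eq:joining} and Fubini's theorem, $\mu'$-almost every $(x,y)$ satisfies
\[f(x+s)=f(y+t)\quad\text{for Haar almost every }(s,t)\in Y_c\]
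and for all $f=E_B(u_v)$. Compare the Fourier expansions of the two sides on $Y_c$. We find that $\supp\hat f\subseteq\dom c$, that $c(\supp\hat f)=\supp\hat f$, and that \eqref{eq:RB} holds for all $a\in\dom c$. Thus $c$ restricts to an automorphism of $\Lambda_B$ and $(x,y)\in\cR_B$. This contradiction proves the claim.

Every $f\in L(\Lambda_B)^{F_B}$ has a representative with $f(x)=f(y)$ on $\cR_B$. By the claim and \eqref{eq:joining}, $B=L(\Lambda_B)^{F_B}$ almost surely.

(2)$\Rightarrow$(3) is trivial. It remains to prove the last assertion, which gives (3)$\Rightarrow$(1).

Let $U$ violate (R), and let $0\neq z\in U\cap V$. For $0<t<1$, let $q_t$ be the spectral projection of $u_z$ for the arc $\{e^{2\pi is}:0\leq s\leq t\}$, and let $B_t$ be generated by the $\Gamma$-orbit of $q_t$. If $z$ can be chosen with a finite orbit, then the $B_t$ form a continuum of finite dimensional algebras different from $\C$. None of them is affine.

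Otherwise, choose a finite index normal subgroup $\Gamma_0\lhd\Gamma$ which preserves $U$ and acts on it through the powers of a single $g\in\Gamma_0$. Then $g$ is ergodic on the torus $\widehat{U\cap V}$, so it has completely positive entropy there \cite{rokhlin}. The orbit $\Gamma z$ is a finite union of sets $\gamma\langle g\rangle z$. Since $\gamma^{-1}g\gamma$ acts on $U$ as a power of $g$, each of these sets is either fixed pointwise by $g$ or is a finite union of $g$-orbits. So the entropy $h(t)$ of $g$ on $B_t$ is its entropy with respect to the partition generated by the $\gamma(q_t)$, where $\gamma$ runs over a finite set independent of $t$. Hence $h$ is continuous and positive, and $h(t)\to0$ as $t\to0$. Thus $h$ takes continuum many values.

On the other hand, if $B$ is invariant and affine, then $L(\Lambda_B)$ is a finite-to-one extension of $B$ by Lemma \ref{lem:affine}, and $g$ has the same entropy on both. This allows only countably many values.
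\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollaries \ref{cor:list} and \ref{cor:haagerup}}\label{sec:main}

Assume (R) and (I), and let $\nu$ be an IRA of $L(G)$. The \emph{linear part} of an element of $G$ is its image in $\Gamma$. Define
\[k(g,h)=\int|\langle E_P(u_g),u_h\rangle|^2\,d\nu(P),\qquad g,h\in G.\]
In the basic construction for $P\subseteq L(G)$, with Jones projection $e_P$, we have $\langle E_P(u_g),u_h\rangle=\langle u_ge_Pu_h^*,e_P\rangle_{\mathrm{Tr}}$. Hence $k$ is positive definite on $G\times G$. It is symmetric, and
\begin{equation}\label{eq:k}
k(tgt^{-1},tht^{-1})=k(g,h),\qquad\sum_{h\in G}k(g,h)\leq1,
\end{equation}
where $t\in G$ is arbitrary.

Every $h\in G\setminus V$ has infinitely many $V$-conjugates, so \eqref{eq:k} gives $k(a,h)=0$ for $a\in V$. Thus, almost surely, $E_P$ preserves $L(V)$ and commutes with $E_{L(V)}$. In particular,
\[B:=P\cap L(V)=E_{L(V)}(P)\]
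depends measurably on $P$. By Theorem \ref{thm:abelian}, $B=L(\Lambda_B)^{F_B}$ almost surely.

It suffices to prove the theorem after conditioning $\nu$ on an event $(\Lambda_B,\bar F_B)=(\Lambda,\bar F)$ of positive probability. We do so, and we define $k$ using the conditioned measure. By Lemma \ref{lem:affine}, we can choose a finite index normal subgroup $\Gamma_0\lhd\Gamma$ which preserves $\Lambda$, commutes with $\bar F$, is torsion-free and has connected Zariski closure. Now $\nu$ is invariant under $G_0=V\rtimes\Gamma_0$, and \eqref{eq:k} holds for $t\in G_0$.

\begin{lem}\label{lem:recurrence}
Suppose $k(g,h)>0$, and let $\gamma$ be the linear part of $g$. Then
\[(\gamma-1)\Q^d\subseteq\Q\Lambda\qquad\text{and}\qquad(\gamma-1)(1-c)(\gamma-1)=0\quad\text{for all }c\in\bar F.\]
\end{lem}

\begin{proof}
By the pointwise ergodic theorem for $V$, almost every $P$ returns to each of its neighborhoods along a subset of $V$ of positive density. So there is a sequence $x_j\in V$ with $u_{x_j}^*Pu_{x_j}\to P$ which eventually leaves every proper affine subspace of $\Q^d$. Fix such a $P$.

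For $y=\sum_{\delta\in\Gamma}y_\delta u_\delta\in P$ with $y_\delta\in L(V)$, put $w_y(\delta)=\|y_\delta\|_2^2$. Extend $w_y$ by zero to $M_d(\Q)$. The $\|\cdot\|_2$-distance from $u_{x_j}yu_{x_j}^*$ to $P$ tends to zero. Hence so does the distance from
\[b_j=E_{L(V)}(u_{x_j}yu_{x_j}^*y^*)=\sum_\delta|y_\delta|^2u_{(1-\delta)x_j}\]
to $B$. Let $T\in M_d(\Q)$ satisfy $Tx_j\in V$ for all large $j$. By the Riemann-Lebesgue lemma and dominated convergence,
\[\hat b_j(Tx_j)=\sum_\delta\widehat{|y_\delta|^2}\big((T-1+\delta)x_j\big)\longrightarrow w_y(1-T).\]

Suppose $w_y(\delta)>0$. Taking $T=1-\delta$, we get $(1-\delta)x_j\in\Lambda$ for large $j$, and so $(\delta-1)\Q^d\subseteq\Q\Lambda$. Next take $T=c(1-\delta)$ with $c\in\bar F$. Since $|\hat b(ca)|=|\hat b(a)|$ for $b\in B$ and $a\in\Lambda$, we get
\[w_y(S_c\delta)=w_y(\delta),\qquad\text{where }S_c\delta=1+c(\delta-1).\]
As $w_{y^*}(\delta^{-1})=w_y(\delta)$, the same holds for $S'_c\delta=(S_c(\delta^{-1}))^{-1}$. Thus the finite set $\{\delta':w_y(\delta')=w_y(\delta)\}$ is stable under all the maps $S_c$ and $S'_c$.

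Encode $\delta$ by the subspace $\{(x,\delta x-x):x\in\Q^d\}$ of $\Q^d\oplus\Q\Lambda$. Then $S_c$ acts by $(x,s)\mapsto(x,cs)$, and $S'_c$ acts by $(x,s)\mapsto(x+s-cs,cs)$. So $S_{c^{-1}}S'_c$ acts by the invertible map $(x,s)\mapsto(x+(1-c)s,s)$, and some positive power of this map preserves the subspace. Hence the subspace contains $((1-c)(\delta-1)x,0)$ for all $x$. This means that $(\delta-1)(1-c)(\delta-1)=0$.

Finally, since $k(h,g)>0$, the element $y=E_P(u_h)$ satisfies $w_y(\gamma)>0$ with positive probability. So the above applies to $\delta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the above notation. If $\Lambda=0$, then Lemma \ref{lem:recurrence} gives $P\subseteq L(V)$, so $P=\C$. Assume from now on that $\Lambda\neq0$. Condition (I) has the following consequence.

\textbf{Observation}: a non-trivial normal subgroup of $\Gamma_0$ fixes no non-zero vector of $\Q^d$.

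Let $k(g,h)>0$, and let $\gamma$ be the linear part of $g$. View $G$ as a subgroup of $GL_{d+1}(\C)$. The set $D=\{(tgt^{-1},tht^{-1}):t\in G_0\}$ has irreducible Zariski closure. By Lemma \ref{lem:zariski}, there is $\eps>0$ such that $\cL\cap\{k\geq\eps\}$ is Zariski dense in $\cL=\langle D^{-1}D\rangle\leq G_0\times G_0$. Note that $(t,t)$ normalizes $\cL$ for all $t\in G_0$. Let $N\lhd\Gamma_0$ consist of the linear parts of the first coordinates of the elements of $\cL$. If $N=1$, then $\gamma$ commutes with $\Gamma_0$.

\textbf{Case 1}: there is $1\neq c\in\bar F$. We show that $P=B$ almost surely.

The subspace $U=(1-c)\Q\Lambda$ is non-zero and $\Gamma_0$-invariant. Let $(g',h')\in\cL$, and let $\gamma'$ be the linear part of $g'$. It commutes with $c$. If $k(g',h')\geq\eps$, then Lemma \ref{lem:recurrence} shows that $(\gamma'-1)^2=0$ on $U$. By Zariski density, this holds for all $\gamma'\in N$. By Kolchin's theorem $N$ fixes a non-zero vector of $U$, so $N=1$.

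Thus $\gamma$ commutes with $\Gamma_0$, and $\ker(\gamma-1)$ is virtually invariant. If $\gamma\neq1$, then $\gamma-1$ is invertible by (I), and Lemma \ref{lem:recurrence} gives $c=1$, a contradiction. So $k(g,h)>0$ implies $g\in V$. Hence $P\subseteq L(V)$, and $P=B$ is affine.

\textbf{Case 2}: $\bar F=1$, i.e., $B=L(\Lambda)$. We show that $g=h$.

By Lemma \ref{lem:recurrence}, $\gamma$ preserves $\Q\Lambda$, so $\Lambda\cap\gamma^{-1}\Lambda$ spans $\Q\Lambda$. For $a$ in this group, bimodularity gives $u_{\gamma a}E_P(u_g)=E_P(u_g)u_a$. Writing $E_P(u_g)=\sum y_\delta u_\delta$, we get $y_\delta(u_{\gamma a}-u_{\delta a})=0$. So if $y_\delta\neq0$, then $\delta=\gamma$ on $\Q\Lambda$, and $\delta=\gamma$ by (I). Therefore $h=wg$ for some $w\in V$, and every element of $\cL$ has the form $(g',w'g')$ with $w'\in V$.

\textbf{Claim}: $\cL$ is contained in the diagonal of $G\times G$.

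If $N=1$, then $\cL\subseteq V\times V$. Since $B=L(\Lambda)$, we have $k(a,b)=0$ for distinct $a,b\in V$. The claim then follows from Zariski density.

Now let $N\neq1$, and put $m=\lfloor1/\eps\rfloor!$. If $(g',w'g')\in\cL$ and $k(g',w'g')\geq\eps$, then by \eqref{eq:k} the element $w'g'$ has at most $1/\eps$ conjugates under $\langle g'\rangle$. Hence
\begin{equation}\label{eq:periodic}
(\gamma')^mw'=w',
\end{equation}
where $\gamma'$ is the linear part of $g'$. By Zariski density, \eqref{eq:periodic} holds on all of $\cL$.

Suppose $(1,v)\in\cL$ with $v\in V$. Applying \eqref{eq:periodic} to $(g',w'g')$ and to $(1,v)(g',w'g')$, we see that $v$ is fixed by the $m$-th powers of all elements of $N$. These generate a non-trivial normal subgroup of $\Gamma_0$, so $v=0$.

For any $(g',w'g')\in\cL$, the element $(1,w')=(g',w'g')(g',g')^{-1}$ normalizes $\cL$. Taking commutators with elements of $\cL$ gives $(1,w'-\gamma''w')\in\cL$ for all $\gamma''\in N$. By the previous paragraph $N$ fixes $w'$, so $w'=0$. This proves the claim.

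By the claim, $(tgt^{-1})^{-1}g=(tht^{-1})^{-1}h$ for all $t\in G_0$. So $w=hg^{-1}$ is fixed by $\Gamma_0$, and $w=0$ by (R). We have shown that almost surely $E_P(u_g)\in\C u_g$ for all $g\in G$. As $E_P$ is idempotent, $E_P(u_g)\in\{0,u_g\}$. Thus $P=L(H)$ with $H=\{g:u_g\in P\}$.

\textbf{The converse}. If (R) fails, then Theorem \ref{thm:abelian} gives a $G$-invariant subalgebra of $L(V)$ which is not affine, and in particular does not come from a subgroup.

Suppose next that $\Q^d$ is completely reducible and that $N=\ker(\Gamma_U\to GL(U))$ is non-trivial for some non-zero virtually invariant $U$. Complete reducibility over $\Q$ passes to finite index subgroups and to normal subgroups, hence to $N$. So $V_1=\sum_{n\in N}(n-1)V$ meets $U$ trivially. The algebra
\[P=A_{U\cap V,1}\,\bar\otimes\,L(V_1\rtimes N)\subseteq L\big((U\cap V)\times(V_1\rtimes N)\big)\]
is invariant under $V\rtimes\Gamma_U$. It is not contained in $L(V)$ and does not come from a subgroup. The uniform measure on its finite $G$-orbit is an IRA for which the conclusion fails.
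\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
The finite index subgroups of $\Gamma$ are absolutely irreducible and not virtually cyclic, so (R) and (I) hold. By Theorem \ref{thm:main} and Lemma \ref{lem:affine}, almost every $P$ is either some $L(H)$, or is affine with $\Lambda_P$ of finite index and $\bar F_P=\{\pm1\}$. In the second case $P=A_{\Lambda,\chi}$.

The expectation onto $A_{\Lambda,\chi}$ sends $u_a$ to $\frac12(u_a+\chi(a)u_{-a})$ for $a\in\Lambda$, and it kills all other $u_g$. So $H\mapsto L(H)$ and $(\Lambda,\chi)\mapsto A_{\Lambda,\chi}$ are injective equivariant Borel maps with disjoint images. It remains to list the ergodic $\Gamma$-invariant laws of pairs $(\Lambda,\chi)$. Under such a law $\Lambda$ is uniform on a finite orbit, and the conditional law of $\chi$ is ergodic under the stabilizer of $\Lambda$. By \cite{bflm,bq}, an ergodic invariant probability measure on $\T^d$ for a Zariski dense subgroup of $SL_d(\Z)$ is either the Haar measure or uniform on a finite orbit of torsion points. This gives (2) and (3). Conversely, all the listed laws are invariant and ergodic.
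\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:haagerup}]
By Theorem \ref{thm:main}, we only need to consider $P=L(H)$ with $H\not\subseteq\Z^2$. Lemmas \ref{lem:recurrence} and \ref{lem:affine} show that $\Lambda=H\cap\Z^2$ then has finite index in $\Z^2$ almost surely. Let $\bar H$ be the image of $H$ in $SL_2(\Z)$.

If $\bar H$ is non-amenable, then $H$ contains $\Lambda\rtimes\mathbb F_2$ with $\mathbb F_2$ acting faithfully. This group has property (T) relative to $\Lambda$ \cite{burger}. So $H$ does not have the Haagerup property, and neither does $L(H)$ \cite{choda}.

If $\bar H$ is amenable, then it is virtually cyclic. There are only countably many such subgroups, so almost surely $\bar H$ is then normalized by a finite index subgroup of $SL_2(\Z)$. This forces $\bar H\subseteq\{\pm I_2\}$.
\end{proof}

\section{Remarks and open questions}\label{sec:rem}

Jiang-Liu \cite[Question 4.2]{jl} asked for the invariant subalgebras of $L(G_n)$, where $G_n=\Z^{n+1}\rtimes_{\rho_n}GL_2(\Z)$ and $\rho_n$ is the $n$-th symmetric power. Every finite index subgroup of $GL_2(\Z)$ acts absolutely irreducibly under $\rho_n$, and $\rho_n$ is faithful for odd $n$. So Theorem \ref{thm:main} answers the question for odd $n$. The invariant subalgebras are the $L(H)$ with $H\lhd G_n$, and the $A_{\Lambda,\chi}$ with $\Lambda$ and $\chi$ invariant under $GL_2(\Z)$. For even $n$ we get the same list for $G_n/\{\pm I_2\}$, but we have not treated $G_n$ itself.

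One might hope that (R) alone forces every invariant subalgebra to be of the form $L(H)^F$, where the finite group $F$ permutes the lines $\C u_h$. This is false, even for completely reducible actions. Let the free group $\Gamma=\langle s,t\rangle$ act faithfully on $V_1=\Z^2$. Let it act on $V_2=\Z^3$ through two independent units of a totally real cubic field. Then $V=V_1\oplus V_2$ satisfies (R). The group $N=[\Gamma,\Gamma]$ acts trivially on $V_2$, and $N/[N,N]$ is the free $\Z[\Gamma/N]$-module generated by $[s,t]$. So every unitary $a\in L(V_2)$ determines a $\Gamma$-equivariant homomorphism $n\mapsto a_n$ from $N$ to the unitary group of $L(V_2)$ with $a_{[s,t]}=a$. The algebra
\[P_a=\{u_va_nu_n:v\in V_1,\ n\in N\}''\]
is $G$-invariant, and $E_{P_a}(u_{[s,t]})=\tau(a^*)\,a\,u_{[s,t]}$. This element can have infinite Fourier support, which is impossible for $L(H)^F$. Thus, without (I), a classification may have to involve arbitrary measurable functions as parameters.

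We end with three questions. The first concerns the case left open by the converse in Theorem \ref{thm:main}.

\begin{question}
Suppose that $\Gamma\leq GL_d(\Z)$ satisfies \textup{(R)} but not \textup{(I)}, and is not completely reducible. When does the conclusion of Theorem \ref{thm:main} hold?
\end{question}

\begin{question}
Do Theorems \ref{thm:main} and \ref{thm:abelian} have analogues for $\Gamma\leq GL_d(\Q)$ acting on an invariant subgroup of $\Q^d$?
\end{question}

\begin{question}
Which probability measures on $SA(\Z^d\rtimes SL_d(\Z))$ are invariant under $SL_d(\Z)$ alone? See \cite{adjs2} for related results on Dirac measures in crossed products.
\end{question}

\end{document}
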